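# Bell's basic decomposition on quadrature domains via the backward shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell proved that, on an area quadrature domain, the Szegő kernel times the rational functions on the boundary equals the Szegő span plus the Garabedian span. His proof gets rationality from the function field of the Schottky double. We give a short proof that stays in the plane. Modulo polynomials in $z$ and $\bar z$, multiplication by $\bar z$ is a backward shift on a finite-dimensional space, so rationality follows from the Cayley–Hamilton theorem.

## 1. The theorem

Let $\Omega\subset\mathbb C$ be a bounded domain whose boundary $\Gamma$ consists of $n$ disjoint smooth real analytic Jordan curves. Let $T$ be the positively oriented unit tangent, so that $dz=T\,ds$.

As in [B1], $\Omega$ is an *area quadrature domain* if, for $h$ in the Bergman space, $\int_\Omega h\,dA$ is a fixed finite linear combination of values of $h$ and its derivatives at points of $\Omega$. Our assumption on $\Gamma$ is Bell's assumption that there are no cusps. The domain is a *double quadrature domain* if $\int_\Gamma h\,ds$ also has this form for $h$ in the Hardy space.

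Let $\mathcal R$ be the space of rational functions without singularities on $\Gamma$. These are the continuous functions on $\Gamma$ that equal a quotient of polynomials $P(z,\bar z)/Q(z,\bar z)$ wherever the denominator is nonzero, where $Q(z,\bar z)\not\equiv0$ on $\Gamma$.

Let $S(z,b)$ and $L(z,b)$ be the Szegő and Garabedian kernels. Put
$$S_b^m=\partial_{\bar b}^{\,m}S(\cdot,b),\qquad L_b^m=\partial_b^{\,m}L(\cdot,b)\qquad(b\in\Omega,\ m\ge0),$$
omitting $m$ when it is zero. Let $\mathcal S$ and $\mathcal L$ be the linear spans of the $S_b^m$ and the $L_b^m$, respectively.

**Theorem** (Bell [B1, Theorem 1.1]). *If $\Omega$ is an area quadrature domain and $a\in\Omega$, then*
$$S_a\mathcal R=\mathcal S+\mathcal L\quad\text{on }\Gamma .$$
*If $\Omega$ is a double quadrature domain, then $\mathcal R=\mathcal S+\mathcal L$.*

### The known proof

The simplest proof I know in the literature is Bell's. It combines a Hardy space duality computation with three quoted results.

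1. The functions $z$ and $\bar z$ extend to generators of the field of meromorphic functions on the Schottky double (Gustafsson [G1]). The proof uses the theory of primitive pairs on compact Riemann surfaces [FK].
2. On a double quadrature domain, $T$ and $S_a$ extend meromorphically to the double [G2, BGS].
3. $S_a$ has no zeros on $\Gamma$. This is part of the theory of the Ahlfors map ([Ga], [B2, Chapter 13]).

The first result is the only source of rationality in that proof. Bell's later paper [B3] streamlines the related results for the Bergman kernel, but still obtains rationality from primitive pairs.

### What is new

The proof below quotes none of these three results and uses no Riemann surface.

The main new step is the proof of Lemma 1, which replaces (1) by a few lines of linear algebra. It is constructive, and it also yields denominators with no zeros on $\Gamma$ (§4). Its model is Kronecker's classical criterion: a power series is rational if its backward shifts span a finite-dimensional space. Finite-dimensional invariant subspaces also underlie Putinar's operator theory of quadrature domains [P], but I have not seen the present argument elsewhere.

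Result (2) becomes unnecessary, because one chain of equivalences gives both inclusions in both parts of the theorem.

The other two lemmas are known, and we prove them in full. Lemma 2 appears in the language of half-order differentials in [BGS, §4], where it is credited to earlier work of Bell. Here it takes one application of Cauchy's theorem and replaces the duality computation. Lemma 3 is result (3), proved by the part of the classical zero count that it needs.

## 2. Notation and background

Let $M$ be the ring of functions meromorphic near $\overline\Omega$ with no poles on $\Gamma$. Let $A\subset M$ consist of those with no poles in $\overline\Omega$. We identify these functions with their boundary values, which determine them.

Conjugation of a function is taken on $\Gamma$. Thus "$\bar f\in M$" means that the conjugate of the boundary values of $f$ extends meromorphically. For a function $f$ on $\Gamma$, put
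$$f^*=i\,\overline{fT}.$$
This operation is conjugate-linear, and
$$f^{**}=f,\qquad |f^*|=|f|,\qquad(\varphi f)^*=\bar\varphi f^*,\qquad ff^*T=i|f|^2 .$$

We use two standard background facts, which Bell also uses.

**(F1)** If $\Omega$ is an area quadrature domain, then $\bar z\in M$ [AS, G1]. The extension is the Schwarz function, denoted here by $\sigma$.

**(F2)** We have $S_b^m\in A$ and $(S_b^m)^*=L_b^m\in M$. The only pole of $L_b^m$ is at $b$, with principal part $\frac{m!}{2\pi}(z-b)^{-m-1}$. Also $\int_\Gamma h\,\overline{S_b^m}\,ds=h^{(m)}(b)$ for $h\in A$. See [B2], especially Chapters 7 and 11.

Fact (F1) is the usual equivalent definition of an area quadrature domain. Fact (F2) lists the basic properties of the two kernels, valid in every domain with analytic boundary. In particular, $*$ interchanges $\mathcal S$ and $\mathcal L$.

## 3. The proof

**Lemma 1.** *On an area quadrature domain, $\varphi\in\mathcal R$ if and only if $\varphi,\bar\varphi\in M$.*

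*Proof.* If $\varphi\in\mathcal R$, substituting $\sigma$ for $\bar z$ extends $\varphi$ and $\bar\varphi$ meromorphically. The extensions are bounded on $\Gamma$, so they have no poles there.

Conversely, let $\varphi,\bar\varphi\in M$. By (F1), this hypothesis survives multiplication by a polynomial in $z$. We may therefore clear the poles of $\varphi$ and assume $\varphi\in A$.

Let $q$ be the monic polynomial whose zeros are the poles of $\sigma$, with multiplicity, and let $d=\deg q$. The conjugates of $\varphi,1,z,\dots,z^{d-1}$ lie in $M$. Choose a nonzero polynomial $r$, with zeros in $\Omega$, that clears all their poles. Then
$$W=\{h\in A:\ r\bar h\in A\}$$
contains $\varphi$ and all polynomials of degree less than $d$.

The space $W$ is finite-dimensional. Indeed, the principal parts of $\bar h$ range over a finite-dimensional space. If they vanish, then $h+\bar h$ and $i(h-\bar h)$ lie in $A$ and are real on $\Gamma$, so $h$ is constant by the maximum principle.

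For $h\in W$, let $p_h$ be the polynomial of degree less than $d$ that interpolates $h$ at the zeros of $q$, so that $h-p_h\in qA$. Define the linear *backward shift*
$$Bh=\bar z\,(h-p_h).$$
Then $Bh\in A$, because $q\bar z\in A$. Also $r\,\overline{Bh}=z\cdot r\,\overline{(h-p_h)}\in A$, because $h-p_h\in W$. So $B$ maps $W$ into $W$.

Modulo polynomials in $z$ and $\bar z$ we have $Bh\equiv\bar zh$, and hence $B^k\varphi\equiv\bar z^k\varphi$ for all $k$. Let $\chi$ be the characteristic polynomial of $B$. By the Cayley–Hamilton theorem,
$$\chi(\bar z)\,\varphi\equiv\chi(B)\varphi=0 .$$
Thus $\chi(\bar z)\varphi$ is a polynomial in $z$ and $\bar z$, and $\varphi\in\mathcal R$. ∎

**Lemma 2.** *$f\in\mathcal S+\mathcal L$ if and only if $f,f^*\in M$.*

*Proof.* Necessity follows from (F2). Conversely, choose $\lambda,\mu\in\mathcal L$ with the same principal parts as $f$ and $f^*$, respectively. Since $\lambda^*,\mu^*\in\mathcal S\subset A$, both
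$$g=f-\lambda-\mu^*\qquad\text{and}\qquad g^*=f^*-\mu-\lambda^*$$
lie in $A$. By Cauchy's theorem, $i\int_\Gamma|g|^2ds=\int_\Gamma gg^*\,dz=0$. Hence $f=\mu^*+\lambda$. ∎

**Lemma 3.** *$S_a$ has no zeros on $\Gamma$.*

*Proof.* Suppose $S_a(z_0)=0$ with $z_0\in\Gamma$. Since $|S_a|=|L_a|$ on $\Gamma$, we have $L_a(z_0)=0$ and $|S_a'(z_0)|=|L_a'(z_0)|$. So for a suitable $c$ with $|c|=1$, the function
$$v=cS_a+\bar cL_a$$
has a multiple zero at $z_0$. Its only pole is a simple pole at $a$. Moreover $v^*=v$, so $v^2T=i|v|^2$. Hence $\arg v+\frac12\arg T$ is constant along $\Gamma$ between the zeros of $v$.

Let $m_j$ be the number of zeros of $v$ on the $j$th boundary curve, with multiplicity. Along that curve $\arg T$ changes by $2\pi\tau_j$, where $\tau_j=1$ for the outer curve and $\tau_j=-1$ for the others.

Indent the curve into $\Omega$ by small circular arcs around the zeros. As the arcs shrink, the change of $\arg v$ along the arc at a zero of order $m$ tends to $-m\pi$. So the winding number of $v$ along the indented curve is $-(\tau_j+m_j)/2$.

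This is an integer, so every $m_j$ is odd. In particular $m_j\ge3$ on the curve through $z_0$. Thus $\sum m_j\ge n+2$, while $\sum\tau_j=2-n$, and the total winding number is at most $-2$. This contradicts the argument principle, since $v$ has only one pole. ∎

**Proof of the theorem.** Let $u\in\mathcal S+\mathcal L$ have no zeros on $\Gamma$. Then $u$ and $u^*$ are invertible in $M$. For any function $\varphi$ on $\Gamma$, Lemmas 2 and 1 give
$$u\varphi\in\mathcal S+\mathcal L\iff u\varphi,\ u^*\bar\varphi\in M\iff\varphi,\ \bar\varphi\in M\iff\varphi\in\mathcal R .$$
Hence $u\mathcal R=\mathcal S+\mathcal L$. By Lemma 3 we may take $u=S_a$, which proves the first assertion.

On a double quadrature domain we may also take $u=1$. Indeed, by (F2), the quadrature identity $\int_\Gamma h\,ds=\sum c_{jk}h^{(k)}(b_j)$ says that $1-\sum\overline{c_{jk}}\,S_{b_j}^k$ is orthogonal to $A$. This function belongs to $A$, so it is zero, and $1\in\mathcal S$. ∎

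## 4. Complements

Nothing in this section is needed for the proof above.

### Examples of the shift

On the unit disc, $q=z$ and $Bh=(h-h(0))/z$ is the usual backward shift.

Next let $\Omega$ be the image of the unit disc under $z=\zeta+t\zeta^2$, where $0<t<\frac12$. Regard the Riemann map $\zeta$ as a function of $z$. On $\Gamma$ we have $\bar z=\zeta^{-1}+t\zeta^{-2}$, so $q=z^2$ and $p_\zeta=z$. One shift gives $\bar z(\zeta-z)=B\zeta=-t\zeta-t^2$, that is,
$$\zeta=\frac{z\bar z-t^2}{\bar z+t}\quad\text{on }\Gamma .$$

### Denominators

The theorem remains true if "without singularities" is read strictly, as requiring a denominator with no zeros on $\Gamma$.

**Proposition.** *On an area quadrature domain, every $\varphi\in\mathcal R$ has the form*
$$\varphi=\frac{P(z,\bar z)}{Q_1(z)\,\overline{Q_2(z)}},$$
*where $P,Q_1,Q_2$ are polynomials and all zeros of $Q_1$ and $Q_2$ lie in $\Omega$.*

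*Proof.* Translate so that $0\in\Omega$. The proof of Lemma 1 gives the denominator $Q_1(z)\chi(\bar z)$, where the zeros of $Q_1$ are the poles of $\varphi$ in $\Omega$. So it suffices to show that $\bar c$ is not an eigenvalue of $B$ when $c\notin\Omega$.

For such $c$, the function $\sigma-\bar c$ has at least $d$ zeros in $\overline\Omega$, with multiplicity. If $c\notin\overline\Omega$, this is the argument principle, because $\bar z-\bar c$ has total winding number zero on $\Gamma$. If $c\in\Gamma$, let $c_k\to c$ from outside $\overline\Omega$ and apply Hurwitz's theorem to $q(\sigma-\bar c_k)$.

Now $Bh=\bar ch$ means $(\sigma-\bar c)h=\sigma p_h$. Since $c\ne0$, the polynomial $p_h$ vanishes at all these zeros, with multiplicity. Its degree is less than $d$, so $p_h=0$ and $h=0$. ∎

### Consequences

By the identity theorem, the decomposition also holds for the meromorphic extensions to $\Omega$. This is [B1, Theorem 1.2].

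For $h$ in the Hardy space and $f\in\mathcal S$, we have $\int_\Gamma h\,\overline{f^*}\,ds=-i\int_\Gamma hf\,dz=0$. So the Szegő projection annihilates $\mathcal L$. It therefore maps $S_a\mathcal R$ onto $\mathcal S$, and on a double quadrature domain it maps $\mathcal R$ onto $\mathcal S$. This is [B1, Theorem 1.3].

Finally, we recover the result announced in the abstract of [B1]. The differentiation along the boundary follows [B4, §3].

**Corollary** (Bell). *On a double quadrature domain, the Dirichlet-to-Neumann map takes $\mathcal R$ into $\mathcal R$.*

*Proof.* The ring $\mathcal R=\mathcal S+\mathcal L$ is closed under conjugation and contains $1^*=i\bar T$. Hence $T\in\mathcal R$.

Let $\varphi\in\mathcal R$ have harmonic extension $U$ and meromorphic extension $\Phi$. Schwarz reflection of $U-\Phi$ shows that $U$ extends harmonically across $\Gamma$. Thus $h=\partial U/\partial z$ and $k=\partial\bar U/\partial z$ lie in $A$.

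Differentiating $U=\Phi$ along $\Gamma$ gives $hT+\overline{kT}=\Phi'T$. Hence $\bar k=(\Phi'-h)T^2\in M$, and $k\in\mathcal R$ by Lemma 1. The same argument applied to $\bar\varphi$ gives $h\in\mathcal R$. The outward normal derivative of $U$ is $-ihT+i\,\overline{kT}$, which therefore lies in $\mathcal R$. ∎
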